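\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Intrinsic rigidity of hypersurfaces]{Isometric and conformal rigidity of hypersurfaces in Heisenberg groups}
\author{Claude}
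\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the isometric and the conformal rigidity problem for hypersurfaces of the sub-Riemannian Heisenberg group $\hn$, $n\geq 2$. Lengths of curves determine the symmetric horizontal second fundamental form of a compact hypersurface up to sign. No compact hypersurface can be bent isometrically, and convex ones are determined up to congruence. Conformal maps between hypersurfaces are M\"obius transformations, apart from explicit bendings along hyperchains. The proofs show that non-rigidity forces a ruling, and that this ruling cannot stop.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines to what extent a hypersurface of the Heisenberg group $\hn$, $n\geq2$, can be recovered from its intrinsic geometry. In Euclidean space this is the classical \emph{rigidity problem} (cf.\ \cite{DT} for an account). By the Beez--Killing theorem, a hypersurface with at least three non-zero principal curvatures is determined by its metric. Ovaloids are rigid by the theorem of Cohn-Vossen. Sacksteder \cite{Sa} proved that the metric of a compact hypersurface of dimension at least three determines its second fundamental form up to sign. The complete case was studied in \cite{DG}, and the conformal problem goes back to Cartan \cite{Ca}.

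We regard $\hn$ as $\C^n\times\R$, with coordinates $(z,t)$, $z=x+iy$, and product
\[
(z,t)\cdot(z',t')=\Big(z+z',\,t+t'+\sum_{j=1}^n(x_j'y_j-x_jy_j')\Big).
\]
The \emph{horizontal distribution} is the kernel of $\Theta=dt+\sum_j(x_j\,dy_j-y_j\,dx_j)$. It carries the metric $|dz|^2$, which defines the Carnot--Carath\'eodory length of curves. The group of \emph{rigid motions} is generated by left translations, by the rotations $U(n)$ of the variable $z$, and by $\iota(z,t)=(\bar z,-t)$. A point of a hypersurface $\Sigma$ is \emph{characteristic} if the tangent space there is horizontal, and $\Sigma_0$ is the set of such points. Throughout, hypersurfaces are embedded, connected, without boundary, of class $C^2$, and smooth outside $\Sigma_0$. An \emph{isometry} $f:\Sigma\to\wS$ is a homeomorphism which preserves the length of every curve.

In $\mathbb H^1$ the rigidity problem is degenerate. A surface has a single horizontal direction at a non-characteristic point, so all non-characteristic surfaces are locally isometric. Accordingly, the horizontal Theorema Egregium of \cite{BPPT} concerns invariance under ambient isometries. For $n\geq2$ the horizontal tangent distribution of $\Sigma\setminus\Sigma_0$ is bracket generating, and $\Sigma\setminus\Sigma_0$ is a sub-Riemannian manifold in its own right (cf.\ \cite{BH}). The fundamental theorem of Chiu and Lai \cite{CL} gives congruence of hypersurfaces when extrinsic data, including the second fundamental form, are also prescribed. Rigidity from intrinsic data is known for CR and pseudohermitian submanifolds, by work of Webster \cite{We} and Chiu \cite{Ch}. These have odd dimension, so real hypersurfaces are not among them. To our knowledge, it was not known for hypersurfaces even whether the absolute value of the horizontal mean curvature is intrinsic.

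Let $h$ be the symmetric horizontal second fundamental form of $\Sigma$. Given $f:\Sigma\to\wS$, we set
\[
\Sigma^*=\Sigma\setminus\big(\Sigma_0\cup f^{-1}(\wS_0)\big),
\]
and we write $\tilde h$ for the form of $\wS$ pulled back to $\Sigma^*$, with the sign convention of Section \ref{ssmaps}. A hypersurface is \emph{rotational} if one of its left translates is $U(n)$-invariant. A \emph{flat sphere} of $\Sigma$ is a left translate of a sphere $\{|z|=r,\ t=0\}$ which lies in $\Sigma$ and along which $h$ vanishes.

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq2$ and let $\Sigma\subseteq\hn$ be a compact hypersurface.
\begin{itemize}
\item[$(i)$] Every isometry $f:\Sigma\to\wS$ satisfies $\tilde h=\pm h$ at each point of $\Sigma^*$.
\item[$(ii)$] Assume that $\Sigma$ bounds a convex body of $\R^{2n+1}$, or that it has no flat sphere. Then every hypersurface isometric to $\Sigma$ is congruent to $\Sigma$. If $\Sigma$ is not rotational, the isometry itself is the restriction of a rigid motion.
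\item[$(iii)$] Let $f_s:\Sigma\to\Sigma_s$, $s\in[0,1]$, be isometries such that $f_0$ is the identity and $s\mapsto f_s(p)$ is continuous for every $p$. Then each $f_s$ is the restriction of a rigid motion.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $n\geq 2$. A compact hypersurface of $\hn$ whose horizontal mean curvature $\tr h$ has no zeros outside $\Sigma_0$ is determined, up to congruence, by the lengths of its curves.
\end{corollary}

Some hypothesis is needed in $(ii)$, since there are smooth isometric spheres which are not congruent (Example \ref{exbump}). The rotational exception also occurs. Rotational hypersurfaces carry an isometry, which we call the \emph{mirror}, that reverses $h$ (Example \ref{exmirror}). Unlike the Euclidean change of sign, it does not come from a rigid motion. The argument is organized as follows.

\subsection*{Local classification of isometries}
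We first describe all isometries, with no assumption of rank or genericity. A \emph{hyperchain} of $\hn$ (cf.\ \cite{Go}) is either a left translate of a sphere $\{|z|=r,\ t=0\}$, or a product $\Lambda\times\R$ with $\Lambda\subseteq\C^n$ an affine complex hyperplane. In the second case it is called \emph{vertical}. An open subset of a hypersurface is \emph{ruled by hyperchains} if it has a smooth foliation whose leaves are open subsets of hyperchains.

\begin{theorem}\label{local}
Let $n\geq2$, let $f:\Sigma\to\wS$ be an isometry, and let $W=\{p\in\Sigma^*:\tilde h_p\neq h_p\}$. If $W=\emptyset$, then $f$ is the restriction of a rigid motion. In general, each component $W_0$ of $W$ is of one of the following types.
\begin{itemize}
\item[(R)] After a left translation, $W_0$ is ruled by orbits of $U(n)$. On $W_0$ we have $\tilde h=-h$, and $f$ is locally a mirror followed by a rigid motion.
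\item[(V)] $W_0$ is ruled by vertical hyperchains.
\end{itemize}
If $\Sigma$ is a closed subset of $\hn$, then components of type {\rm(R)} are rotational, and components of type {\rm(V)} are congruent to $\C^{n-1}\times\Gamma\times\R$ for a curve $\Gamma\subseteq\C$.
\end{theorem}

Comparing Lie brackets on the two hypersurfaces reduces $\tilde h-h$ to two scalar functions. The Gauss and Codazzi equations then force the ruling. Components of type (R) are umbilic in the sense of \cite{CCHY1}. The link between umbilicity and rotational symmetry is due to \cite{CCHY1,CCHY2} (see also \cite{CLL}). We obtain what we need of it directly, through a centre map of the kind used for Pansu spheres in \cite{CKL}.

\subsection*{Prolongation of the ruling}
To pass to global statements we show that the leaves in $W$ are whole hyperchains. Prolonging a ruling as long as it avoids the characteristic set, and then intersecting its leaves, is a technique used in \cite{PV} for hypersurfaces with $h=0$. Its Euclidean counterpart is the completeness of relative nullity foliations (cf.\ \cite{DT}).

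\subsection*{A Liouville theorem for hypersurfaces}
The same ruling governs the conformal problem. Its natural setting is the CR sphere $\Sph=\hn\cup\{\infty\}$, with the group of \emph{M\"obius transformations} generated by $PU(n+1,1)$ and $\iota$. We call a homeomorphism $f:\Sigma\to\wS$ \emph{conformal} if on $\Sigma^*$ it is a smooth diffeomorphism onto its image which maps horizontal tangent spaces conformally onto horizontal tangent spaces. A \emph{band} is a non-empty open subset of $\Sigma$ foliated by whole hyperchains.

\begin{theorem}\label{conformal}
Let $n\geq2$ and let $f:\Sigma\to\wS$ be a conformal map between hypersurfaces of $\Sph$.
\begin{itemize}
\item[$(i)$] Up to composing $f$ with $\iota$, there is a smooth map $g:\Sigma^*\to PU(n+1,1)$ with $f(p)=g(p)p$ such that $\{dg\neq0\}$ is ruled by hyperchains. On this set $f$ is locally a bending along the leaves, as in Example \ref{exbend}. In particular, if no non-empty open subset of $\Sigma$ is ruled by hyperchains, then $f$ is the restriction of a M\"obius transformation.
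\item[$(ii)$] If $\Sigma$ is compact and contains no band, then $f$ is the restriction of a M\"obius transformation.
\item[$(iii)$] Conversely, a compact simply connected hypersurface which contains a band has an infinite dimensional family of conformal deformations, no two of which differ by a M\"obius transformation.
\end{itemize}
\end{theorem}

\subsection*{Plan of the paper}
Section \ref{secpre} fixes the notation and records the structure equations. Section \ref{secex} contains the examples. Isometries are classified locally in Section \ref{secloc}. In Section \ref{secglob} we prolong the rulings and prove Theorems \ref{local} and \ref{main}. Section \ref{secconf} proves Theorem \ref{conformal}.

\section{Preliminaries}\label{secpre}
From now on $n\geq2$.

\subsection{The pseudohermitian connection}
We identify horizontal vectors with elements of $\C^n$ by means of $dz$. We write $\ip\cdot\cdot$ for the real scalar product and $J$ for multiplication by $i$. We set $T=\partial_t$ and $JT=0$, and we declare $T$ a unit vector orthogonal to the horizontal ones. Then $d\Theta(U,V)=2\ip{JU}V$. Let $\nabla$ be the flat connection for which left-invariant fields are parallel. It preserves $\ip\cdot\cdot$ and $J$, and
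\begin{equation}\label{torsion}
[U,V]=\nabla_UV-\nabla_VU-2\ip{JU}VT .
\end{equation}

\subsection{Hypersurfaces}
On $\Sigma\setminus\Sigma_0$ let $\theta=\Theta|_\Sigma$ and $\cD=\ker\theta$. Let $\nu$ be a local horizontal unit field orthogonal to $\cD$, and put $Z=J\nu$. Then $\cD=\xi\oplus\R Z$, where $\xi=\cD\cap J\cD$ has complex rank $n-1\geq1$. There is a unique function $\alpha$ such that $S=T-\alpha\nu$ is tangent to $\Sigma$. A limit in $\Sigma$ of non-characteristic points is characteristic exactly when $|\alpha|\to\infty$. The letters $X,Y$ always denote sections of $\xi$.

For $U\in\cD$, the tangency of $[U,V]$, $V\in\cD$, and of $[S,U]$ gives, by \eqref{torsion},
\[
\ip{\nabla_U\nu}V=h(U,V)-\alpha\ip{JU}V,\qquad \ip{\nabla_S\nu}U=U\alpha+2\alpha^2\ip ZU,
\]
where $h$ is symmetric. This defines the \emph{symmetric horizontal second fundamental form}. We introduce a symmetric endomorphism $A$ of $\xi$, sections $w,v$ of $\xi$ and a function $l$ by
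\[
h(X,Y)=\ip{AX}Y,\qquad h(X,Z)=\ip wX,\qquad h(Z,Z)=l,\qquad X\alpha=\ip vX .
\]
We split $A=A_++A_-$, where $A_+$ commutes and $A_-$ anticommutes with $J$. Thus $JA_+$ is skew-symmetric and $JA_-$ is symmetric.

Let $D$ be the metric connection on $\xi$ obtained by projecting $\nabla$. For every tangent vector $U$,
\begin{equation}\label{frame}
\begin{gathered}
\nabla_U\nu=b_U+\gamma(U)Z,\qquad \nabla_UZ=Jb_U-\gamma(U)\nu,\\
\nabla_UX=D_UX-\ip{b_U}X\nu-\ip{Jb_U}XZ,
\end{gathered}
\end{equation}
where the $\xi$-valued form $b$ and the real form $\gamma$ are given by
\begin{equation}\label{bgamma}
\begin{aligned}
b_X&=AX-\alpha JX,& b_Z&=w,& b_S&=v,\\
\gamma(X)&=\ip wX,&\gamma(Z)&=l,&\gamma(S)&=Z\alpha+2\alpha^2 .
\end{aligned}
\end{equation}
Inserting \eqref{frame} in \eqref{torsion} yields
\begin{align}
[X,Y]&=D_XY-D_YX-2\ip{JA_+X}YZ-2\ip{JX}YS,\label{B1}\\
[Z,X]&=D_ZX-JAX-\alpha X-\ip{Jw}XZ,\label{B2}\\
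[S,X]&=D_SX+\alpha(AX-\alpha JX)+\ip{\alpha w-Jv}XZ,\label{B3}\\
[S,Z]&=Jv+\alpha w+\alpha lZ+2\alpha S.\label{B4}
\end{align}
Let $R$ be the curvature of $D$. The flatness of $\nabla$, applied to $X$ and to $\nu$, gives the Gauss and Codazzi equations
\begin{gather}
R(U,V)X=\ip{b_V}Xb_U-\ip{b_U}Xb_V+\ip{Jb_V}XJb_U-\ip{Jb_U}XJb_V,\label{gauss}\\
D_Ub_V-D_Vb_U-b_{[U,V]}+\gamma(V)Jb_U-\gamma(U)Jb_V=0,\label{codazzi}\\
d\gamma(U,V)=2\ip{Jb_U}{b_V}.\label{ricci}
\end{gather}

\subsection{The projective model and hyperchains}
Endow $\C^{n+2}$ with the Hermitian form $(x,y)=x^0\bar y^\infty+x^\infty\bar y^0+\sum_{j=1}^nx^j\bar y^j$. The sphere $\Sph$ is the set of null lines. The point $p=(z,t)$ corresponds to the line through $\hat p=(1,z,it-|z|^2/2)$, and
\[
(d\hat p,\hat p)=i\Theta,\qquad (d\hat p,d\hat p)=|dz|^2 .
\]
Hence $d\hat p$ identifies the horizontal space at $p$ unitarily with $\hat p^\perp/\C\hat p$. It follows that M\"obius transformations preserve the horizontal distribution and the conformal class of its metric.

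The hyperchain with \emph{polar vector} $e$, where $(e,e)=1$, is the set of null lines in $e^\perp$. Its trace on $\hn$ is one of the sets described in the introduction. It is a $(2n-1)$-sphere transverse to the horizontal distribution, and its horizontal tangent spaces are complex hyperplanes which form a contact structure. So, if $\Sigma$ contains an open piece of a hyperchain, that piece avoids $\Sigma_0$ and its horizontal tangent space is $\xi$. We write $\Pi_ex=(x,e)e$.

\subsection{Maps between hypersurfaces}\label{ssmaps}
We shall use twice that a closed subset of topological dimension at most $m-2$ does not disconnect a connected $m$-manifold \cite[Chapter IV]{HW}.

\begin{lemma}\label{basic}
Let $f:\Sigma\to\wS$ be a homeomorphism.
\begin{itemize}
\item[$(i)$] $\Sigma^*$ is open, dense and connected.
\item[$(ii)$] If $f$ is an isometry, it is conformal, with factor $1$.
\item[$(iii)$] Let $f$ be conformal, with $|df(U)|=u|U|$ on $\cD$. Up to composing $f$ with $\iota$, on $\Sigma^*$ we have $f^*\tilde\theta=u^2\theta$ and $df(Z)=\pm u\tilde Z$, and $df$ maps $\xi$ complex linearly onto $\tilde\xi$.
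\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ We recall an argument from \cite{CHMY}. Near a characteristic point $\Sigma$ is a graph $t=\tau(z)$, and $\Sigma_0$ is the zero set of $\operatorname{grad}\tau+Jz$. The differential $M$ of this map satisfies $M-M^T=2J$, so it has rank at least $n$. Hence $\Sigma_0$ lies locally in a $C^1$ submanifold of dimension $n$, and the same holds for $\wS_0$. The closed set $\Sigma\setminus\Sigma^*$ has therefore dimension at most $n\leq2n-2$.

$(ii)$ By \eqref{B1}, $\Sigma^*$ and $f(\Sigma^*)$ are equiregular sub-Riemannian manifolds, and $f$ preserves their distances. By the theorem of Capogna and Le Donne \cite{CLD}, a distance-preserving homeomorphism between equiregular sub-Riemannian manifolds is a smooth diffeomorphism. Since $f$ preserves lengths, $df$ maps $\cD$ isometrically onto $\tilde\cD$.

$(iii)$ We have $f^*\tilde\theta=c\theta$ with $c\neq0$, hence $f^*d\tilde\theta=c\,d\theta$ on $\cD$. On $\cD$ the form $d\theta/2$ is represented by the operator which equals $J$ on $\xi$ and kills $Z$. Comparing the two operators gives $c=\pm u^2$, and the remaining claims when $c>0$. The sign of $c$ is constant by $(i)$, and $\iota$ reverses it.
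\end{proof}

We always normalize $f$ as in $(iii)$, and we choose $\tilde\nu$ so that $df(Z)=u\tilde Z$. Objects on $\wS$ are pulled back by $f$ and marked with a tilde. Reversing $\nu$ reverses both $h$ and $\tilde h$, so the conditions $\tilde h=h$ and $\tilde h=-h$ are well defined. Restrictions of rigid motions satisfy $\tilde h=h$.

\section{Non-rigid hypersurfaces}\label{secex}

\begin{example}[The mirror]\label{exmirror}
Let $(\rho(s),t(s))$, $\rho>0$, be the profile of a $U(n)$-invariant hypersurface, parametrized so that $\rho'^2+t'^2/\rho^2=1$. Choose $\varphi$ with $\varphi'=-t'/\rho^2$. For $\omega$ in the unit sphere of $\C^n$ put
\[
F_\pm(s,\omega)=\big(\rho(s)e^{\pm i\varphi(s)}\omega,\ \pm t(s)\big).
\]
Both maps pull $\Theta$ back to $\rho^2\ip{J\omega}{d\omega}$. On the kernel of this form, both pull $|dz|^2$ back to $ds^2+\rho^2|d\omega|^2$. Hence
\[
m=F_-\circ F_+^{-1},\qquad m(z,t)=(e^{-2i\varphi}z,-t),
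\]
is locally an isometry, which we call a \emph{mirror}. Taking $Z=\partial_s$, we find $\nu=(\varphi'-i\rho'/\rho)z$ along $F_+$. Therefore
\[
A=\varphi'\Id,\qquad w=0,\qquad l=\frac d{ds}\arg\big((\rho'+i\rho\varphi')e^{i\varphi}\big).
\]
These quantities are odd in $\varphi$, so $\tilde h=-h$. In particular $m$ is not the restriction of a rigid motion unless $h\equiv0$.
\end{example}

\begin{example}[Isometric spheres which are not congruent]\label{exbump}
Take a smooth $U(n)$-invariant convex hypersurface which contains the disc $\{|z|\leq2,\ t=0\}$. Let $\tau\geq0$ be a small non-zero smooth radial function, supported in $\{|z|\leq1\}$ and constant near $0$. Replacing the disc by the graph of $\pm\tau$, we obtain two smooth spheres. The mirror with $\varphi=0$ on $\{1\leq|z|\leq2\}$, extended by the identity, is a smooth isometry between them. They enclose different volumes, so they are not congruent.
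\end{example}

\begin{example}[Bending along hyperchains]\label{exbend}
Let $\Sigma$ be ruled by hyperchains $C_s$, where $s$ is a submersion onto an interval, and let $e(s)$ be polar vectors of the $C_s$. Given a smooth real function $\phi$, let $g(s)\in U(n+1,1)$ solve
\[
g^{-1}g'=i\phi(s)\Pi_{e(s)},
\]
and set $f(p)=g(s(p))p$. Since $\Pi_{e(s(p))}\hat p=0$, we have $d(g\hat p)=g\,d\hat p$. So at each point $df$ agrees with the differential of a M\"obius transformation, and $f$ is a conformal immersion. If the $C_s$ are vertical, then $i\Pi_{e(s)}$ generates the rotations about $C_s$, which are rigid motions. In that case $f$ is isometric, provided that $g$ starts at the identity.

The map $f$ determines the class of $g(s)$ in $PU(n+1,1)$. Indeed, an element of $PU(n+1,1)$ which fixes an open subset of $C_s$ pointwise has the form $\exp(ia\Pi_{e(s)})$. Its differential multiplies $Z$ by $e^{ia}$, so it is trivial if it fixes $Z$. Consequently, maps obtained from different functions $\phi$ do not differ by a M\"obius transformation.
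\end{example}

\section{Local classification of isometries}\label{secloc}
In this section $f$ is an isometry and we work on $\Sigma^*$. By Lemma \ref{basic}, the two hypersurfaces share $\theta$, $Z$, $\xi$ and $J|_\xi$.

\begin{proposition}\label{compare}
We have $\tilde\alpha=\alpha$, $\tilde v=v$ and $\tilde w=w$, and there is a function $\mu$ with
\[
\tilde S=S+\mu Z,\qquad \tilde A=A-\mu\Id .
\]
Setting $\cE=\tilde D-D$ and $\lambda=\tilde l-l$, we have
\begin{gather}
\cE_X=0,\qquad \cE_Z=-\mu J,\qquad \cE_{\tilde S}=-\mu JA,\label{E}\\
\mu A_-=0,\qquad X\mu=-\mu\ip{Jw}X,\qquad \alpha\lambda=-Z\mu-2\alpha\mu.\label{mu}
\end{gather}
\end{proposition}
\begin{proof}
The field $S$ satisfies $\theta(S)=1$, $d\theta(S,X)=0$ and $d\theta(S,Z)=-2\alpha$, and likewise for $\tilde S$. The kernel of $d\theta|_\cD$ is $\R Z$. Hence $\tilde S=S+\mu Z$ and $\tilde\alpha=\alpha$, so that also $\tilde v=v$.

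Each $\cE_U$ is skew-symmetric. Write \eqref{B1} for both hypersurfaces. The $\xi$-components give $\cE_XY=\cE_YX$. A trilinear form which is symmetric in its first two arguments and skew in its last two vanishes, so $\cE_X=0$. The $Z$-components give $\tilde A_+=A_+-\mu\Id$.

From \eqref{B2} we get $\tilde w=w$ and $\cE_Z=J(\tilde A-A)$. The symmetric part of the last identity is $\tilde A_-=A_-$. Thus $\tilde A=A-\mu\Id$ and $\cE_Z=-\mu J$.

Next, $[\tilde S,X]=[S,X]+\mu[Z,X]-(X\mu)Z$. By \eqref{B2} and \eqref{B3}, the $\xi$-component of this identity reads
\[
\tilde D_{\tilde S}X-\alpha\mu X=D_{\tilde S}X-\mu JAX-\alpha\mu X .
\]
So $\cE_{\tilde S}=-\mu JA$, whose symmetric part is $\mu A_-=0$. The $Z$-component is the formula for $X\mu$. Finally, $[\tilde S,Z]=[S,Z]-(Z\mu)Z$ and \eqref{B4} give the last identity in \eqref{mu}.
\end{proof}

In particular $W=\{\mu\neq0\}\cup\{\lambda\neq0\}$. We next give the form of the uniqueness statement of \cite{CL} that we need.

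\begin{lemma}\label{congr}
If $\tilde h=h$ on a connected open subset of $\Sigma^*$, then on that subset $f$ is the restriction of a unique rigid motion preserving $\Theta$.
\end{lemma}
\begin{proof}
Here $\mu=\lambda=0$. By Proposition \ref{compare} and \eqref{bgamma}, we get $\tilde S=S$, $\tilde D=D$, $\tilde b=b$ and $\tilde\gamma=\gamma$. Let $L(p)\in U(n)$ agree with $df$ on $\xi$ and send $\nu$ to $\tilde\nu$. By \eqref{frame}, $L$ is parallel, hence constant. We have $d\tilde z=L\,dz$ on $\cD$, and also on $S$, because $dz(S)=-\alpha\nu$. After composing $f$ with a rotation and a left translation, we may thus assume $\tilde z=z$. Then $\tilde\theta=\theta$ shows that $\tilde t-t$ is constant. Each step determines the corresponding part of the rigid motion.
\end{proof}

We now put
\[
k=\frac{\tr A}{2n-2},\qquad \zeta=k-i\alpha .
\]
Let $\eta$ be the $1$-form with $\eta(Z)=1$ which vanishes on $\xi$ and on $S$.

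\begin{proposition}\label{caseR}
On $\{\mu\neq0\}$ we have $A=k\Id$, $w=v=0$, $\tilde h=-h$ and
\begin{equation}\label{dzeta}
d\zeta=i\zeta(l-\zeta)(\eta-k\theta).
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1.} By \eqref{mu}, $A$ commutes with $J$. Fix a point and a unit eigenvector $X$ of $A$ there, with eigenvalue $a$. Set $\tilde a=a-\mu$, and let $P$ be the orthogonal projection of $\xi$ onto $\C X$. Since $b_{JX}=Jb_X$ and $b_X=(a-i\alpha)X$, equation \eqref{gauss} gives
\[
R(X,JX)=-2(a^2+\alpha^2)JP,\qquad \tilde R(X,JX)=-2(\tilde a^2+\alpha^2)JP .
\]
On the other hand, $\cE$ vanishes on $\xi$, and $[X,JX]\equiv-2\tilde S-2\tilde aZ$ modulo $\xi$. By \eqref{E},
\[
\tilde R(X,JX)-R(X,JX)=-\cE_{[X,JX]}=-2\mu J(A+\tilde a\Id).
\]
As $\tilde a^2-a^2=-\mu(a+\tilde a)$, we conclude that $A+\tilde a\Id=-(a+\tilde a)P$. Applying this to $X$ gives $a+\tilde a=0$, and then $A=a\Id$. Hence
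\[
A=k\Id,\qquad \tilde A=-k\Id,\qquad \mu=2k\neq0 .
\]

\textbf{Step 2.} Now $b_X=\zeta X$ for all $X$. By \eqref{mu}, the gradient of $k$ along $\xi$ is $-kJw$. For a unit field $X$, with $P$ as above, this gives
\[
(X\zeta)JX-((JX)\zeta)X=kPw+Pv .
\]
Moreover $\gamma(JX)Jb_X-\gamma(X)Jb_{JX}=\zeta Pw$. Using \eqref{B1}, equation \eqref{codazzi} for the pair $(X,JX)$ becomes
\[
(P+2)v+2k(P+1)w-\alpha JPw=0 .
\]
The same equation holds on $\wS$, with $-k$ in place of $k$. Subtracting, we get $k(P+1)w=0$. So $w=0$, and then $v=0$. In particular $X\zeta=0$ for all $X$.

\textbf{Step 3.} By \eqref{B2}, $[Z,X]=D_ZX-i\zeta X$. Equation \eqref{codazzi} for the pair $(Z,X)$ therefore reads
\[
Z\zeta=i\zeta(l-\zeta).
\]
Since $X\zeta=0$ for all $X$, \eqref{B1} gives $(S+kZ)\zeta=0$, and \eqref{dzeta} follows. Finally $\tilde\zeta=-\bar\zeta$, so the equation for $Z\tilde\zeta$ is $Z\bar\zeta=i\bar\zeta(\tilde l+\bar\zeta)$. Comparing it with the conjugate of the equation for $Z\zeta$, we find $\tilde l=-l$.
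\end{proof}

\begin{proposition}\label{caseV}
Let $O$ be an open set on which $\mu=0$ and $\lambda\neq0$. Then $\alpha=0$, $A=0$ and $X\lambda=\lambda\ip{Jw}X$ on $O$, and $O$ is ruled by vertical hyperchains.
\end{proposition}
\begin{proof}
By \eqref{mu}, $\alpha=0$, so $S=T$ and $v=0$. We have $\tilde D=D$, $\tilde b=b$ and $\tilde\gamma-\gamma=\lambda\eta$. Subtracting the two equations \eqref{codazzi} for the pair $(Z,X)$ gives $\lambda JAX=0$, so $A=0$. By \eqref{ricci}, $\lambda\eta$ is closed. Evaluating its differential on $(X,Z)$ and using \eqref{B2} gives the formula for $X\lambda$.

Being the kernel of a closed form, $\xi\oplus\R T$ is integrable. The form $b$ vanishes on it, so by \eqref{frame} the complex hyperplane $\xi\subseteq\C^n$ is constant along each leaf. The leaves are thus open subsets of vertical hyperchains.
\end{proof}

\begin{proposition}\label{dichotomy}
Each component $W_0$ of $W$ is of type {\rm(R)} or {\rm(V)}. In the first case $|z|=1/|\zeta|$ on $W_0$, after the left translation in {\rm(R)}. In the second case $\mu=0$ on $W_0$.
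\end{proposition}
\begin{proof}
Let $O$ be the intersection of $W$ with the interior of $\{\mu=0\}$. Then $\{\mu\neq0\}\cup O$ is dense in $W$. On $\{\mu\neq0\}$ we have $\zeta\neq0$, and on $O$ we have $\zeta=0$. Equation \eqref{dzeta} holds on both sets, hence on $W$. Along any curve it is a homogeneous linear equation for $\zeta$ with continuous coefficient. So on $W_0$ either $\zeta\equiv0$ or $\zeta$ has no zeros.

If $\zeta\equiv0$, then $W_0\subseteq O$ and Proposition \ref{caseV} applies. Otherwise $\{\mu\neq0\}$ is dense in $W_0$, and the conclusions of Proposition \ref{caseR} hold on $W_0$ by continuity. Consider
\[
c=z-\nu/\zeta:W_0\to\C^n,
\]
which does not depend on the sign of $\nu$. Since $\nabla_X\nu=\zeta X$ and $\nabla_Z\nu=lZ$, equation \eqref{dzeta} gives
\[
Xc=0,\qquad Zc=Z-\frac l\zeta Z+\frac{l-\zeta}\zeta Z=0 .
\]
As $\cD$ is bracket generating, $c$ is constant, and after a left translation $c=0$. Then $z=\nu/\zeta\neq0$, and $\xi$ is the complex orthogonal complement of $z$. This is the horizontal tangent space of the $U(n)$-orbit through the point. Thus $|z|$ and $t$ are constant along $\xi$, and hence along $\xi+[\xi,\xi]$, which has rank $2n-1$. So $W_0$ is ruled by orbits. Locally, $f$ and the mirror both reverse $h$, and by Lemma \ref{congr} they differ by a rigid motion.
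\end{proof}

\section{Prolongation of the ruling and global rigidity}\label{secglob}
The next statement serves both the isometric and the conformal problem. Hyperchains are taken in the ambient space, $\hn$ or $\Sph$, in which $\Sigma$ is assumed closed.

\begin{proposition}\label{prolong}
Let $\Sigma$ be a closed subset of $\hn$ or of $\Sph$, and let $f:\Sigma\to\wS$ be conformal. Let $G\subseteq\Sigma^*$ be an open set ruled by hyperchains, such that $f$ maps each leaf into a hyperchain. Assume that near each point of $\Sigma^*$ there are a smooth function $\tau$ and a constant $c$ with
\[
G=\{\tau\neq0\},\qquad |X\tau|\leq c\,|\tau|\,|X|\quad\text{on }G .
\]
Then every leaf is a whole hyperchain.
\end{proposition}
\begin{proof}
Let $L$ be a leaf, open in the hyperchain $C$, and let $f(L)\subseteq\tilde C$. By Chow's theorem, any point of $C$ is the endpoint of a piecewise smooth horizontal curve $\sigma:[0,1]\to C$ which starts in $L$. Since $L$ is open in $C$, it is enough to show that $\sigma([0,s_0))\subseteq L$ implies $q:=\sigma(s_0)\in L$.

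As $\Sigma$ is closed, $q\in\Sigma$. By continuity of tangent spaces, $T_qC\subseteq T_q\Sigma$ and $T_{f(q)}\tilde C\subseteq T_{f(q)}\wS$. Hyperchains are transverse to the horizontal distribution, so $q\in\Sigma^*$. Take $\tau$ near $q$. On $[0,s_0)$ the curve $\sigma$ is tangent to $\xi$, so Gronwall's inequality gives $\tau(q)\neq0$. Thus $\sigma([0,s_0])$ lies in $G$ and is tangent to the foliation, whence $q\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
If $W=\emptyset$, apply Lemmas \ref{basic} and \ref{congr} and the continuity of $f$. The two types are given by Proposition \ref{dichotomy}.

Let now $\Sigma$ be closed. We apply Proposition \ref{prolong} with $G=W$ and $\tau=|\tilde h-h|^2$. For both types the foliation is tangent to $\xi+[\xi,\xi]$. So Proposition \ref{dichotomy}, applied to $f^{-1}$, shows that leaves are mapped into hyperchains. On a component of type (R), $\tau=4|h|^2$ is constant along the leaves by rotational symmetry. On a component of type (V), $\tau=\lambda^2$ and $X\tau=2\tau\ip{Jw}X$. Hence all leaves are whole hyperchains, and components of type (R) are rotational.

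In a component of type (V), distinct leaves $\Lambda\times\R$ are disjoint. Since $n\geq2$, two affine complex hyperplanes of $\C^n$ meet unless they are parallel. So after a rotation every leaf has the form $\C^{n-1}\times\{a\}\times\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Components of type (V) are unbounded, so there are none. Hence $\tilde h=-h$ on $W$ and $\tilde h=h$ on $\Sigma^*\setminus W$.

$(ii)$ If $W=\emptyset$ there is nothing to prove. Let $W_0$ be a component of $W$, which we may assume $U(n)$-invariant, and let $\ell=\{z=0\}$. We claim that
\begin{equation}\label{claim}
\Sigma\text{ is $U(n)$-invariant and }\tilde h=-h\text{ on }\Sigma^* .
\end{equation}
Let $q\in\Sigma$ be a boundary point of $W_0$. On $W_0$ we have $|\tilde\alpha|=|\alpha|\leq|\zeta|=1/|z|$, and $|\zeta|$ is continuous on $\Sigma^*$. Therefore $q\in\Sigma^*$ if and only if $q\notin\ell$. In that case $\tilde h_q=h_q$, because $q\notin W$, and $\tilde h_q=-h_q$ by continuity. So $h_q=0$. The orbit of $q$ lies in $\overline{W_0}$, and $|h|$ is invariant on $W_0$, so this orbit is a flat sphere. If there are no flat spheres, $W_0$ is therefore open and closed in $\Sigma^*$, and \eqref{claim} follows from Lemma \ref{basic}.

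Assume instead that $\Sigma$ is convex, and let $q\notin\ell$ be as above. At $q$ we have $\nu=\zeta z=-i\alpha z$, so the radial direction is tangent to $\Sigma$. The tangent hyperplane is thus $\{t=t(q)\}$. By convexity, the disc bounded by the orbit of $q$ in this hyperplane lies in $\Sigma$. On this disc $h=0$, and so $\tilde h=0$ by $(i)$.

Let $\Sigma'$ be the union of $\overline{W_0}$ and all these discs. It is compact and invariant, and $\tilde h=-h$ on $\Sigma'\cap\Sigma^*$. Near $q$, the half-plane through $q$ bounded by $\ell$ meets $\Sigma$ transversally in an arc, one half of which lies in the disc. The profile of $W_0$ is connected and accumulates at $q$. It avoids the disc, since $h\neq0$ on $W_0$. So it contains the other half of the arc near $q$, and $\Sigma'$ contains a neighbourhood of $q$ in $\Sigma$. Consequently $\Sigma'\setminus\ell$ is open and closed in $\Sigma\setminus\ell$. The latter set is dense and connected, as $\dim\ell\leq2n-2$. So $\Sigma'=\Sigma$, and \eqref{claim} holds again.

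Now parametrize $\Sigma\setminus\ell$ by the map $F_+$ of Example \ref{exmirror}, with $s\in\R$ if the profile is a closed curve. By \eqref{claim} and Lemma \ref{congr}, on $F_+^{-1}(\Sigma^*)$ we have $f\circ F_+=g\circ F_-$ for a locally constant rigid motion $g$. This set is dense and connected, as in Lemma \ref{basic}, so $g$ is constant. The image of $F_-$ is $\iota(\Sigma\setminus\ell)$. Taking closures, $\wS=g(\iota(\Sigma))$.

$(iii)$ Suppose that some $f_s$ is not the restriction of a rigid motion. Then $\Sigma$ contains a connected open piece $O$ of a rotational hypersurface, on which $h$ has no zeros and a mirror $m$ is defined. For each $s$, the sign in $(i)$ is constant on $O\cap\Sigma^*$, which is connected and dense in $O$ by Lemma \ref{basic}. By Lemma \ref{congr}, $f_s|_O$ belongs to one of the two sets
\[
\{g|_O:g\text{ a rigid motion}\},\qquad\{g\circ m:g\text{ a rigid motion}\}.
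\]
They are disjoint by Example \ref{exmirror}. Each is closed under pointwise limits of sequences, because rigid motions act properly on $\hn$. Since $[0,1]$ is connected and $f_0|_O$ lies in the first set, so does every $f_s|_O$. This contradicts the choice of $O$.
\end{proof}

\section{Conformal maps between hypersurfaces}\label{secconf}
We use moving frames on the sphere, as in \cite{CM,We}. Indices $j,k,m$ run from $1$ to $n$, and $a$ from $1$ to $n-1$. Repeated indices $j,k,m$ are summed.

A \emph{frame} along $\Sigma$ is a local map $F=(e_0,e_1,\dots,e_n,e_\infty)$ into $U(n+1,1)$ such that $e_0(p)$ spans the line $p$. Write $de_B=\sum_Ce_C\,\omega^C_B$, and put
\[
\omega^\infty_0=i\theta,\qquad \omega^j=\omega^j_0,\qquad \varphi^j_k=\omega^j_k-\delta^j_k\omega^0_0,\qquad \psi^j=\omega^j_\infty,\qquad \omega^0_\infty=i\chi .
\]
Here $\theta$ and $\chi$ are real, and $\theta$ is a positive multiple of $\Theta|_\Sigma$. The matrix $(\omega^j_k)$ is skew-Hermitian, and $\omega^\infty_j=-\bar\omega^j$, $\omega^0_j=-\bar\psi^j$, $\omega^\infty_\infty=-\bar\omega^0_0$. The equation $d\omega=-\omega\wedge\omega$ gives
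\begin{align}
d\theta&=i\omega^j\wedge\bar\omega^j+2\re\omega^0_0\wedge\theta,\label{S1}\\
d\omega^j&=-\varphi^j_k\wedge\omega^k-i\psi^j\wedge\theta,\label{S2}\\
d\varphi^j_k&=-\varphi^j_m\wedge\varphi^m_k+\omega^j\wedge\bar\psi^k+\psi^j\wedge\bar\omega^k-\delta^j_k(\bar\psi^m\wedge\omega^m+\chi\wedge\theta),\label{S3}\\
d\psi^j&=-i\omega^j\wedge\chi-\varphi^j_k\wedge\psi^k-2\re\omega^0_0\wedge\psi^j.\label{S4}
\end{align}
For functions $r$ with values in $\C^n$ and $s$ with values in $\R$, the change of frame
\begin{equation}\label{gauge}
e_j\mapsto e_j+r_je_0,\qquad e_\infty\mapsto e_\infty-\bar r_je_j+(is-|r|^2/2)e_0
\end{equation}
adds $i\bar r_j\theta$ to $\omega^j$. When $r=0$, it adds $s\theta$ to $\omega^0_0$.

The forms $\omega^j$ identify $\cD$ with a real hyperplane of $\C^n$. Near a point of $\Sigma^*$ we choose $F$ so that this hyperplane is $\C^{n-1}\times i\R$, and we fix a section $X_0$ of $\xi=\C^{n-1}$ of unit length. Using $r_n$ in \eqref{gauge}, and the identity $d\theta(X_0,iX_0)=2$, we arrange that
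\begin{equation}\label{eta}
\omega^n=i\eta\quad\text{with $\eta$ real},\qquad d\eta(X_0,iX_0)=0 .
\end{equation}
In this section $\eta$ denotes this form.

Let $f$ be conformal. By Lemma \ref{basic}$(iii)$ there is a frame $\tilde F$ along $f$ with $\tilde\theta=\theta$ and with $\tilde\omega^j=\omega^j$ on $\cD$. By \eqref{gauge} we may assume $\tilde\omega^j=\omega^j$ on all of $T\Sigma$. Then \eqref{S1} shows that $\re(\tilde\omega^0_0-\omega^0_0)$ is a multiple of $\theta$. Using $s$, we obtain
\begin{equation}\label{normal}
\tilde\theta=\theta,\qquad\tilde\omega^j=\omega^j,\qquad\re\tilde\omega^0_0=\re\omega^0_0 .
\end{equation}
Given $F$, these conditions determine $\tilde F$ up to a scalar factor of modulus one. They are preserved when the same change of frame is applied to $F$ and $\tilde F$. Hence $g=\tilde FF^{-1}$ is a well defined smooth map $\Sigma^*\to PU(n+1,1)$, and $f(p)=g(p)p$.

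\begin{proposition}\label{osc}
Locally there is a real function $\lambda$ such that, modulo multiples of the identity,
\[
g^{-1}dg=i\lambda\eta\,\Pi_{e_n}.
\]
Moreover $d(\lambda\eta)=0$, and $\lambda\eta\wedge de_n$ takes values in $\C e_n$.
\end{proposition}
\begin{proof}
Set $\Phi=\tilde\varphi-\varphi$, $\Psi=\tilde\psi-\psi$ and $\Upsilon=\tilde\chi-\chi$. By \eqref{normal}, $\Phi$ is skew-Hermitian. Subtracting the two copies of \eqref{S2} and \eqref{S3}, we get
\begin{gather}
\Phi^j_k\wedge\omega^k+i\Psi^j\wedge\theta=0,\label{D1}\\
(d\Phi+\varphi\wedge\Phi+\Phi\wedge\tilde\varphi)^j_k=\omega^j\wedge\bar\Psi^k+\Psi^j\wedge\bar\omega^k-\delta^j_k(\bar\Psi^m\wedge\omega^m+\Upsilon\wedge\theta).\label{D2}
\end{gather}
Let $E$ be the projection of $\C^n$ onto its last coordinate.

\textbf{Step 1.} By \eqref{D1}, $\Phi(U)V=\Phi(V)U$ for $U,V\in\cD$. The trilinear form $\ip{\Phi(U)V}{V'}$ on $\cD$ is symmetric in $U,V$ and skew in $V,V'$, so it vanishes. Thus $\Phi(U)$ maps $\cD$ into the real line $\cD^\perp$. Being complex linear, it kills $\xi$. By symmetry, $\Phi(X)$ kills $\cD$, hence $\C^n$, for $X\in\xi$. So there are a real function $\lambda$ and a Hermitian matrix $K$ with
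\[
\Phi=i(\lambda E\eta+K\theta).
\]
Then \eqref{D1} gives $\Psi^j=K^j_k\omega^k+c^j\theta$ for some functions $c^j$.

\textbf{Step 2.} Evaluate \eqref{D2} on $(X,iX)$, with $X\in\xi$ of unit length, and apply the resulting matrix to $V\in\C^n$. Since $\Phi$ vanishes on $\xi$, after division by $2i$ we find
\[
KV+\tfrac12\lambda\,d\eta(X,iX)EV=-(V,KX)X-(V,X)KX-(KX,X)V,
\]
where $(\cdot,\cdot)$ is the Hermitian product of $\C^n$. For $V=X$ this says $KX=-(KX,X)X$, which forces $KX=0$. So the right-hand side vanishes for every $X$. Taking $X=X_0$ and using \eqref{eta}, we get $K=0$.

\textbf{Step 3.} Now $\Phi=i\lambda E\eta$ and $\Psi^j=c^j\theta$. The $(a,n)$ entry of \eqref{D2} is
\begin{equation}\label{an}
i\lambda\,\omega^a_n\wedge\eta=\bar c^n\omega^a\wedge\theta-ic^a\theta\wedge\eta .
\end{equation}
Restricting to $\ker\eta$ gives $c^n=0$. The $(a,a)$ entry, with no sum on $a$, is
\[
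(\bar c^a\omega^a-c^a\bar\omega^a+\bar c^m\omega^m-\Upsilon)\wedge\theta=0 .
\]
The imaginary part of the bracket, evaluated on the $a$-th coordinate line of $\xi$, gives $c^a=0$. Hence $\Psi=0$ and $\Upsilon\wedge\theta=0$. Subtracting the two copies of \eqref{S4}, we now get
\[
i\omega^j\wedge\Upsilon+\Phi^j_k\wedge\psi^k=0 .
\]
For $j=a$ this gives $\Upsilon=0$, and then for $j=n$ it gives $\lambda\eta\wedge\psi^n=0$.

We have shown that $\tilde\omega-\omega$ is the sum of $(\tilde\omega^0_0-\omega^0_0)\Id$ and the single entry $i\lambda\eta$ in position $(n,n)$. Since $g^{-1}dg=F(\tilde\omega-\omega)F^{-1}$, the first claim follows. The $(n,n)$ entry of \eqref{D2} is $d(\lambda\eta)=0$. Finally,
\[
de_n=-\bar\psi^ne_0+\sum_a\omega^a_ne_a+\omega^n_ne_n+i\eta\,e_\infty,
\]
and the last claim follows from \eqref{an} and $\lambda\eta\wedge\psi^n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
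$(i)$ Let $G=\{dg\neq0\}$, so that locally $G=\{\lambda\neq0\}$. Near a point of $G$ write $\lambda\eta=ds$. By Proposition \ref{osc}, both $g$ and the line $\C e_n$ are constant on the level sets of $s$. Since $(e_0,e_n)=0$, each level set is an open subset of the hyperchain with polar vector $e_n$. Moreover $g^{-1}\,dg/ds=i\Pi_{e_n}$, so $f$ is locally a bending as in Example \ref{exbend}. If $G=\emptyset$, then $g$ is constant on the connected dense set $\Sigma^*$, and $f=g$ on $\Sigma$.

$(ii)$ As $g$ is constant on each leaf in $G$, the map $f$ sends leaves into hyperchains. Let $Z\in\cD$ be orthogonal to $\xi$, with $\eta(Z)=1$. Evaluating $d(\lambda\eta)=0$ on $(X,Z)$ gives $X\lambda=\lambda\,\eta([X,Z])$. So Proposition \ref{prolong} applies with $\tau=\lambda$. Thus $G$ is either empty or a band.

$(iii)$ The leaves of a band are spheres of dimension at least $3$. By Reeb's stability theorem, a smaller band is a product $\bigcup_{|s|<1}C_s$. It separates $\Sigma$, because $\Sigma$ is simply connected. Given $\phi\in C_c^\infty(-1,1)$, take the bending of Example \ref{exbend} with $g=\Id$ near $s=-1$. Near $s=1$ the map $g$ equals a constant $g_1$. Extend the bending by the identity on one side of the band and by $g_1$ on the other. This gives a conformal immersion of $\Sigma$, which is an embedding when $\phi$ is small. By Example \ref{exbend}, different functions $\phi$ give maps which do not differ by a M\"obius transformation.
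\end{proof}

\end{document}
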